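\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}

\title[Closing Lemma]{An Elementary Proof of the Xia--Zhang $C^r$ Closing Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xia and Zhang showed that periodic points are dense for a $C^r$ generic
symplectic diffeomorphism near the product of an Anosov map and a
surface map that it dominates. We give a short proof that uses no
theorem on surface dynamics. The pigeonhole principle and Poincar\'e
recurrence produce an orbit that one local perturbation can close.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

Poincar\'e expected periodic motions to be dense in a typical
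conservative system. Let $(M,\omega)$ be a compact symplectic manifold,
and let $\Diff^r_\omega(M)$ denote its symplectic diffeomorphisms of
class $C^r$, with the $C^r$ topology. A set is \emph{residual} if it
contains a countable intersection of open dense sets. In this setting
the question, a form of Smale's tenth problem \cite{Smale}, reads as
follows.

\begin{conj}
The maps with a dense set of periodic points are residual in
$\Diff^r_\omega(M)$.
\end{conj}

The case $r=1$ is due to Pugh \cite{Pugh} and Pugh \& Robinson
\cite{PR}. For larger $r$ the conjecture cannot hold for every
symplectic form, by work of Herman \cite{Herman}. It does hold on closed
surfaces, by Cristofaro-Gardiner, Prasad \& Zhang \cite{CGPZ}; see also
Asaoka \& Irie \cite{AI} and Edtmair \& Hutchings \cite{EH}. Gan \& Shi
\cite{GS} proved the $C^r$ closing lemma for partially hyperbolic maps
with one dimensional center. Before these results, Xia \& Zhang
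\cite{XZ} had treated a class of partially hyperbolic maps with two
dimensional center. Their theorem is the subject of this paper.

We call $f$ \emph{partially hyperbolic} if there are an invariant
splitting $TM=E^u\oplus E^c\oplus E^s$, a Riemannian metric and
constants $\lambda_1>\lambda_2>1>\mu_2>\mu_1>0$ such that unit vectors
$v^u,v^c,v^s$ in the three bundles satisfy
$$|Df\,v^u|\ge\lambda_1,\qquad \mu_2\le|Df\,v^c|\le\lambda_2,\qquad
|Df\,v^s|\le\mu_1 .$$
Manifolds are closed and connected.

\begin{thm}[Xia \& Zhang]\label{main}
Let $1\le r\le\infty$. Let $f_1\in\Diff^r_{\omega_1}(M_1)$ be Anosov,
and let $f_2\in\Diff^r_{\omega_2}(M_2)$, where $M_2$ is a surface. Put
$M=M_1\times M_2$ and $\omega=\omega_1+\omega_2$. Suppose that
$f=f_1\times f_2$ is partially hyperbolic with $E^c=TM_2$. Then $f$ has
a neighborhood $U$ in $\Diff^r_\omega(M)$, with a residual subset
$R\subset U$, such that every $g\in R$ has a dense set of periodic
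points.
\end{thm}

The proof in \cite{XZ} combines the density of periodic center leaves
\cite{NT} with Xia's theorem on invariant manifolds of generic surface
maps \cite{Xia06}, which depends on prime end theory. The surface
closing lemma \cite{CGPZ} now offers another way to treat a periodic
leaf, but it depends on Floer homology and Seiberg--Witten theory. We
use none of these. We quote only the persistence of the center foliation
and textbook properties of Anosov maps.

A $C^r$ small perturbation in a ball of radius $\delta$ can close a gap
of size $o(\delta^r)$. So we look for an orbit segment that returns this
close to its initial point and stays $\delta$ away from it in between.
We code orbits of $f_1$ by words. Domination says that there are more
words than the surface has room for, so two words $u\ne v$ move some
point to almost the same place. By recurrence, many repetitions of $v$
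almost undo $v$, and hence almost undo $u$. The itinerary $uv\cdots v$
therefore nearly closes up. A letter of $u$ that is absent from $v$
occurs only once in it, and we perturb there.

Several ingredients have earlier sources. Perturbing at a point that the
orbit passes only once is also the last step of \cite{XZ}. The use of
recurrence along center leaves to follow and reverse excursions comes
from work on Arnold diffusion \cite{GT,GLS}. Lemma \ref{compare} is a
form of the H\"older dependence of center leaves, due to Gorodetski and
to Ilyashenko \& Negut (see \cite{IN}). Lemma \ref{code} is a variant of
the usual construction of horseshoes by shadowing \cite{Katok}, and the
area count is in the spirit of the Margulis--Ruelle inequality. We have
not seen such a count used to close orbits.

\section{Partial Hyperbolicity and Center Leaves}

We first choose metrics. From now on $E^s$ and $E^u$ are the bundles of
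$f_1$. A symplectic linear map and its inverse have comparable norms,
and $\omega_1$ puts $E^s$ and $E^u$ in duality. So the hypothesis of
Theorem \ref{main} gives, for $j\ge0$,
$$\|Df_2^{\pm j}\|\le C\lambda_2^j,\qquad
\|Df_1^{-j}|_{E^u}\|\le C\lambda_1^{-j},\qquad
\|Df_1^{j}|_{E^s}\|\le C\lambda_1^{-j}.$$
Fix $\lambda_2<\tau<\lambda<\lambda_1$. Take an adapted Riemannian
metric on $M_2$, and on $M_1$ the norm $|v|=\max(|v^s|,|v^u|)$ built
from adapted norms on $E^s$ and $E^u$, so that
\begin{equation}\label{rates}
\|Df_2^{\pm1}\|<\tau,\qquad
\max(|Df_1v|,|Df_1^{-1}v|)>\lambda|v|\quad\text{for } v\neq0 .
\end{equation}
Each factor carries the resulting length distance $d$, and $M$ carries
the maximum of the two.

The foliation of $M$ by the surfaces $\{q\}\times M_2$ is smooth and
normally hyperbolic. Its persistence is given by Hirsch, Pugh \& Shub
\cite[Theorems 6.8, 7.1, 7.2]{HPS}, applied with normal bundle $TM_1$.

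\begin{prop}\label{hps}
For every $g$ sufficiently $C^1$ close to $f$ there is a homeomorphism
$h(q,x)=(\phi_q(x),x)$ of $M$ such that $g$ maps the leaf
$W_q=h(\{q\}\times M_2)$ onto $W_{f_1q}$. Each $\phi_q:M_2\to M_1$ is
$C^1$. As $g\to f$ in the $C^1$ topology, $\phi_q$ tends in the $C^1$
topology to the constant map $q$, uniformly in $q$.
\end{prop}

Define $g_q:M_2\to M_2$ by $g(h(q,x))=h(f_1q,g_qx)$. Then $g_q^{\pm1}$
is $C^1$ close to $f_2^{\pm1}$. Let $\omega_q=\omega_2+\phi_q^*\omega_1$
be the pull-back of $\omega$ by $h(q,\cdot)$. By \eqref{rates} we can
choose an open neighborhood $U$ of $f$ in $\Diff^r_\omega(M)$ so that
the following hold for all $g\in U$ and $q\in M_1$.
\begin{enumerate}
\item[(a)] $\phi_q$ is $1$-Lipschitz, and $g_q^{\pm1}$ are
$\tau$-Lipschitz.
\item[(b)] $\frac12\omega_2\le\omega_q\le2\omega_2$ and
$g_q^*\omega_{f_1q}=\omega_q$.
\item[(c)] For a nonzero tangent vector $(v,0)$ at any point of $M$,
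write $Dg^{\pm1}(v,0)=(v_1^\pm,v_2^\pm)$. Then $|v_2^\pm|<|v|$ for both
signs, and $|v_1^\pm|-|v_2^\pm|>\lambda|v|$ for at least one sign.
\end{enumerate}
This is the neighborhood in Theorem \ref{main}. We need one estimate,
which compares the dynamics over two nearby orbit segments of $f_1$.

\begin{lem}\label{compare}
For each $g\in U$ there is $\epsilon_0>0$ with the following property.
Suppose that $d(f_1^jq,f_1^jq')\le\epsilon_0$ for $|j|\le m$. Let
$x\in M_2$, and let $x_j$ and $x_j'$ be the $M_2$ coordinates of
$g^jh(q,x)$ and $g^jh(q',x)$. Then
$$d(x_j,x_j')\le\lambda^{|j|-m}\quad\text{for } |j|\le m .$$
\end{lem}

\begin{proof}
Put $\Delta_j=\max_y d(\phi_{f_1^jq}(y),\phi_{f_1^jq'}(y))$. Since $h$
is uniformly continuous, a small $\epsilon_0$ makes all $\Delta_j$ with
$|j|\le m$ as small as we wish, and in particular at most $\lambda-\tau$.

Let $|j|\le m$, and let $a\in W_{f_1^jq}$ and $a'\in W_{f_1^jq'}$ have
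the same $M_2$ coordinate. Let $d_i^\pm$ be the distance between the
$M_i$ coordinates of $g^{\pm1}a$ and $g^{\pm1}a'$. The points $a,a'$ are
close and $g$ is $C^1$, so (c) and compactness give
\begin{equation}\label{finite}
d_2^\pm\le d(a,a')\ \text{ for both signs},\qquad
d_1^\pm-d_2^\pm\ge\lambda\, d(a,a')\ \text{ for one sign}.
\end{equation}
The leaves are graphs of $1$-Lipschitz maps, so
$\Delta_{j\pm1}\ge d_1^\pm-d_2^\pm$. Choosing $a,a'$ with
$d(a,a')=\Delta_j$, we get
$\lambda\Delta_j\le\max(\Delta_{j-1},\Delta_{j+1})$. Iterating this
$m-|j|$ times gives
$$\Delta_j\le(\lambda-\tau)\lambda^{|j|-m}.$$
By (a) and the first half of \eqref{finite},
$d(x_{j\pm1},x'_{j\pm1})\le\tau\, d(x_j,x'_j)+\Delta_j$. The lemma
follows by induction on $|j|$, starting from $x_0=x_0'$.
\end{proof}

\section{A Coding for Anosov Diffeomorphisms}

Since $f_1$ preserves volume, all its points are nonwandering. We use
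the following standard consequences of hyperbolicity
\cite[Chapters 6 and 18]{KH}. The map $f_1$ is expansive and
topologically mixing, and its homoclinic points are dense. For small
$\epsilon$ there is $\delta>0$ such that every $\delta$-pseudo-orbit is
$\epsilon$-shadowed by a unique orbit. For small $\epsilon$ the set
$$W^u_\epsilon(y)=\{y' : d(f_1^{-i}y,f_1^{-i}y')\le\epsilon
\text{ for all } i\ge0\}$$
is a neighborhood of $y$ in its unstable leaf, and its volume in that
leaf is bounded independently of $y$.

The next lemma provides a large alphabet whose letters can be recognized
along an orbit. We write $\sigma$ for the shift,
$(\sigma\xi)_j=\xi_{j+1}$.

\begin{lem}\label{code}
Let $O\subset M_1$ be open and nonempty, and let $\epsilon_0>0$. There
is $\epsilon>0$ such that, for arbitrarily large $k$, there are a finite
set $\A$ with at least $\lambda^k$ elements and a map
$\theta:\A^\Z\to O$ with $\theta\circ\sigma=f_1^k\circ\theta$, satisfying
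the following.
\begin{enumerate}
\item[1)] If $\xi_0=\eta_0$, then
$d(f_1^{-i}\theta(\xi),f_1^{-i}\theta(\eta))\le\epsilon_0$ for
$0\le i\le k$.
\item[2)] If $j\in\Z$ and
$d(f_1^{-i}\theta(\xi),f_1^{j-i}\theta(\eta))\le\epsilon$ for
$0\le i\le k$, then $k$ divides $j$ and $\eta_{j/k}=\xi_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z\in O$ be a nonperiodic point homoclinic to a periodic point. Take
a small $\epsilon\le\epsilon_0/2$ such that the closed $\epsilon$-ball
at $z$ lies in $O$ and $d(f_1^jz,z)>3\epsilon$ for all $j\ne0$. Let
$\delta$ be the corresponding shadowing constant. A \emph{loop} is a
finite $\delta$-pseudo-orbit from $z$ to $z$.

Let $E\subset W^u_\epsilon(z)$ be a maximal set any two of whose points
are more than $3\epsilon$ apart at some time in $[0,m]$. By maximality
the sets $W^u_{3\epsilon}(f_1^me)$, $e\in E$, cover
$f_1^mW^u_\epsilon(z)$. Comparing volumes gives $\#E\ge c\lambda_1^m$,
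with $c>0$ independent of $m$. By mixing, there is $J$ such that any two
points are joined by a $\delta$-pseudo-orbit of length $J$. So each
segment $e,\dots,f_1^me$ extends to a loop of length $m+2J$, by adding
$J$ steps at each end. Call these the \emph{short loops}, and fix $m$ so
large that $\#E>\lambda^{m+2J}$.

If $\ell$ is a large multiple of the period of the periodic point, then
$$z,\ f_1z,\ \dots,\ f_1^{\ell-1}z,\ f_1^{-\ell}z,\ \dots,\ f_1^{-1}z,\ z$$
is a loop, longer than the short ones. Fix one such loop and call it the
\emph{comma}. Its interior points are more than $3\epsilon$ from $z$.

Let $\A$ consist of all concatenations of the comma followed by $l$
short loops. These have length $k=2\ell+l(m+2J)$, and
$\#\A=(\#E)^l\ge\lambda^k$ for all large $l$. A sequence $\xi\in\A^\Z$
defines a pseudo-orbit in which $\xi_j$ occupies the times from $(j-1)k$
to $jk$. Let $\theta(\xi)$ be the point that $\epsilon$-shadows it. Then
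$\theta(\xi)\in O$ and 1) holds, and $\theta\circ\sigma=f_1^k\circ\theta$
by uniqueness.

In 2), the pseudo-orbit of $\xi$ on $[-k,0]$ is $3\epsilon$-close to
that of $\eta$ on $[j-k,j]$. The first begins with the comma, so the
second does not visit $z$ strictly between the times $j-k$ and
$j-k+2\ell$. The only loop long enough for this is the comma, and it
must start at time $j-k$. Hence $k$ divides $j$. The short loops that
follow are then aligned and $3\epsilon$-close, so they are equal.
\end{proof}

\section{Proof of the Main Theorem}

Orbits will be closed by the usual bump function perturbation (compare
\cite{Xia96}).

\begin{lem}\label{push}
Let $1\le r<\infty$. Suppose that $a_k,a_k'\in M$ and $\delta_k\to0$
satisfy $d(a_k,a_k')/\delta_k^r\to0$. Then for large $k$ there are smooth
symplectic diffeomorphisms $\psi_k$, supported in the open ball
$B(a_k,\delta_k)$, with $\psi_k(a_k')=a_k$ and $\psi_k\to\mathrm{id}$ in
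the $C^r$ topology.
\end{lem}

\begin{proof}
Use a finite Darboux atlas, and translate coordinates so that $a_k=0$
and $a_k'=e$. Let $H$ be the linear function with Hamiltonian vector
field $-e$. Let $\chi$ be a fixed bump function with small support,
equal to $1$ near $0$. The Hamiltonian vector field of
$\chi(w/\delta_k)H(w)$ has $C^r$ norm $O(|e|\delta_k^{-r})$, and for
large $k$ it equals $-e$ on the segment from $e$ to $0$. Let $\psi_k$ be
its time one map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $g\in U$ and a nonempty open set $V\subset M$. We will find smooth
symplectic maps $\psi$, arbitrarily $C^r$ close to the identity, such
that $\psi\circ g$ has a periodic point in $V$. It is enough to do this
for each finite $r$.

\medskip\noindent\emph{Step 1. Notation.}
Choose a nonempty open set $O\subset M_1$ and a ball $B\subset M_2$,
with center $x^*$, such that $h(O\times B)\subset V$. Take $\epsilon_0$
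from Lemma \ref{compare} and $\epsilon$ from Lemma \ref{code}. Let
$\Lambda>1$ be a Lipschitz constant for $g^{-1}$. Since $\tau<\lambda$,
we can choose in turn a positive integer $b$, a positive even integer
$n$ and an integer $s\ge n+b$ with
\begin{equation}\label{choice}
(\lambda/\tau)^b>\Lambda^r,\qquad \lambda^{n-2b}>\tau^n,\qquad
\tau^{s+n}\lambda^{n-s}\le(\tau/\lambda)^b .
\end{equation}
Put $N=n+2s$. These numbers stay fixed, while the integer $k$ of Lemma
\ref{code} will tend to infinity. Write $T=\tau^k$ and $L=\lambda^k$.

An \emph{orbit over} $\xi\in\A^\Z$ is a sequence $(x_j)_{j\in\Z}$ in
$M_2$ such that the points $h(\theta(\sigma^j\xi),x_j)$ form an orbit of
$g^k$. Any one term can be prescribed, and it determines the others. We
say that $\xi$ and $\eta$ \emph{agree on} $[\alpha,\beta]$ if
$\xi_j=\eta_j$ for $\alpha<j\le\beta$. Properties (a) and (b) give the
first of the following facts. Lemmas \ref{compare} and \ref{code} give
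the second.
\begin{enumerate}
\item[(A)] For orbits over a fixed sequence, the map $x_i\mapsto x_j$ is
$T^{|j-i|}$-Lipschitz and changes areas by a factor of at most $4$.
\item[(B)] Suppose that $\xi$ and $\eta$ agree on $[\alpha,\beta]$, and
that orbits $x$ over $\xi$ and $y$ over $\eta$ coincide at the midpoint
of this interval, assumed to be an integer. Then
$d(x_j,y_j)\le L^{-\min(j-\alpha,\,\beta-j)}$ for $\alpha\le j\le\beta$.
\end{enumerate}

Set aside one letter of $\A$ as a blank. Divide the others into disjoint
sets $\A_1,\dots,\A_n$, each with at least $L/(2n)$ elements. A
\emph{word} is an element $u$ of $\A_1\times\dots\times\A_n$. Let
$\bar u$ be the sequence of period $N$ with $u$ in positions $1,\dots,n$
and blanks in positions $n+1,\dots,N$. Let $x^u$ be the orbit over
$\bar u$ with $x^u_{-s}=x^*$.

\medskip\noindent\emph{Step 2. Two words nearly collide.}
We claim that for large $k$ there are words $u\ne v$ such that, if $t$
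is the last index with $u_t\ne v_t$, then
\begin{equation}\label{collide}
d(x^u_{t+b},x^v_{t+b})\le3L^{-b}.
\end{equation}

For each word $u$, consider the orbits over $\bar u$ that are within
$T^{-n/2}L^{-b}$ of $x^u$ at time $n/2+b$. By (A), they stay within
$L^{-b}$ of $x^u$ from time $b$ to time $n+b$. Also by (A), their
positions at time $n+b$ fill a set of area at least $cT^{-n}L^{-2b}$,
with $c>0$ independent of $k$. Summed over all words, these areas are at
least
$$\Bigl(\frac{L}{2n}\Bigr)^n cT^{-n}L^{-2b}
=\frac{c}{(2n)^n}\Bigl(\frac{\lambda^{n-2b}}{\tau^n}\Bigr)^k .$$
By \eqref{choice} this exceeds the area of $M_2$ for large $k$. So two
such orbits, belonging to different words $u$ and $v$, coincide at time
$n+b$. The sequences $\bar u$ and $\bar v$ agree on $[t,N]$, which
contains $[t,2(n+b)-t]$. By (B) the two orbits are within $L^{-b}$ of
each other at time $t+b$, and \eqref{collide} follows.

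\medskip\noindent\emph{Step 3. An orbit that nearly closes.}
For orbits over $\bar v$, the map $x_{-s}\mapsto x_{N-s}$ is the return
map of a periodic leaf. By (b) it preserves an area form, so its
recurrent points are dense. Starting from a recurrent point very near
$x^*$, we obtain an orbit $x'$ over $\bar v$ and an integer $p\ge2$ with
$$d(x'_{t+b},x^v_{t+b})\le L^{-b},\qquad d(x'_{pN-s},x^*)\le L^{-s}.$$

Let $\zeta$ be the sequence of period $pN$ that equals $\bar u$ in
positions $1,\dots,N$ and $\bar v$ in positions $N+1,\dots,pN$. It
agrees with $\bar v$ on $[t,pN-t]$ and with $\bar u$ on $[-2s,2s]$. Let
$y$ and $w$ be the orbits over $\zeta$ with $y_{pN/2}=x'_{pN/2}$ and
$w_0=x^u_0$. Since $t\le n$ and $s\ge n+b$, (B) gives
\begin{align*}
d(y_{t+b},x'_{t+b})&\le L^{-b}, & d(y_{pN-s},x'_{pN-s})&\le L^{n-s},\\
d(w_{t+b},x^u_{t+b})&\le L^{-b}, & d(w_{-s},x^*)&\le L^{-s}.
\end{align*}
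Together with \eqref{collide} and the choice of $x'$, these yield
$$d(y_{t+b},w_{t+b})\le6L^{-b},\qquad d(y_{pN-s},w_{-s})\le3L^{n-s}.$$
Now $(y_j)$, $(y_{pN+j})$ and $(w_j)$ are all orbits over $\zeta$. So we
may use (A) to carry both estimates to time $j=t$:
$$d(y_t,w_t)\le6(T/L)^b,\qquad
d(y_{pN+t},w_t)\le3T^{s+n}L^{n-s}\le3(T/L)^b .$$
The last inequality comes from \eqref{choice}.

Put $\xi=\sigma^t\zeta$, $a=h(\theta(\xi),y_t)$ and $P=pNk$. Then
$g^Pa=h(\theta(\xi),y_{pN+t})$, and (a) gives
\begin{equation}\label{gap}
d(a,g^Pa)\le9(\tau/\lambda)^{bk}.
\end{equation}
Moreover $d(y_{pN-s},x^*)\le2L^{n-s}$, which tends to $0$ with growing
$k$. So for large $k$ the segment $a,ga,\dots,g^{P-1}a$ meets $V$, at
the point $h(\theta(\sigma^{pN-s}\zeta),y_{pN-s})$.

\medskip\noindent\emph{Step 4. Closing the orbit.}
The letter $\xi_0=u_t$ occurs exactly once in each period of $\xi$,
because the sets $\A_i$ are disjoint and $v_t\ne u_t$. Let $0<j<P$. By
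part 2) of Lemma \ref{code}, there is $0\le i\le k$ with
$d(f_1^{-i}\theta(\xi),f_1^{j-i}\theta(\xi))>\epsilon$. These two points
are the $M_1$ coordinates of $h^{-1}(g^{-i}a)$ and $h^{-1}(g^{j-i}a)$.
Since $h^{-1}$ is uniformly continuous,
$d(g^{-i}a,g^{j-i}a)\ge\epsilon'$ for some $\epsilon'>0$ independent of
$k$. Therefore
$$d(a,g^ja)\ge\delta_k:=\epsilon'\Lambda^{-k}\quad\text{for } 0<j<P .$$
By \eqref{gap} and \eqref{choice}, $d(a,g^Pa)/\delta_k^r\to0$. Lemma
\ref{push} gives maps $\psi_k\to\mathrm{id}$ that send $g^Pa$ to $a$ and
fix $ga,\dots,g^{P-1}a$. Thus $a,ga,\dots,g^{P-1}a$ is a periodic orbit
of $\psi_k\circ g$, and it meets $V$.

\medskip\noindent\emph{Step 5. Genericity.}
A further small perturbation makes this orbit nondegenerate. Indeed, let
$A$ be the derivative of the return map at $a$. A quadratic Hamiltonian
cut off near $a$ keeps the orbit and replaces $A$ by $SA$, for any
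symplectic matrix $S$ near $I$. The function $\det(SA-I)$ is analytic on
the connected symplectic group and is nonzero at $S=-A^{-1}$. So it is
nonzero for some $S$ arbitrarily near $I$.

Nondegenerate periodic points persist. Hence the maps in $U$ with such a
point in $V$ form an open dense subset of $U$. Let $R$ be the
intersection of these subsets as $V$ runs over a countable base of $M$.
\end{proof}

We end with two remarks. First, connectedness is only a convenience.
Without it, truncate all distances at $1$, and in Lemma \ref{code} work
in the component of $z$, with $m$ and $J$ multiples of its period.

Second, the dimension of $M_2$ mattered only in the area count. If $M_2$
is a symplectic manifold of dimension $2\nu$, use the volume forms
$\omega_q^\nu$ in (b). The sets in Step 2 then have volume at least
$c(T^{-n}L^{-2b})^\nu$, and the middle inequality in \eqref{choice}
becomes $\lambda^{n-2b\nu}>\tau^{n\nu}$. So the same proof gives Theorem
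\ref{main} whenever $\lambda_2^\nu<\lambda_1$. This includes the case
where $f_2$ is the identity of any closed symplectic manifold.

\end{document}
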